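\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\Aut{{\rm Aut}}
\def\PSL{{\rm PSL}}
\def\PGamL{{\rm P\Gamma L}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypotheses}
\newcommand{\Case}[2]{\medskip\noindent\emph{Case #1. #2}\par}

\begin{document}

\title[Edge-transitive strongly regular graphs]{Quasiprimitive Groups on Edge-transitive Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris, Praeger and Spiga proved that a holomorphic simple group cannot act vertex- and edge-transitively on a connected strongly regular graph. We show (using the Classification of Finite Simple Groups) that exactly three of the eight families of quasiprimitive groups can act in this way: the affine, almost simple and product action groups. We also show that, apart from finitely many graphs, primitive product action groups arise only for $K_b\square K_b$ and its complement.
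\end{abstract}

\maketitle

\section{Introduction}

Many families of edge-transitive graphs can be reduced to graphs with a primitive or quasiprimitive group of automorphisms, and one then asks which groups occur. A model answer is the theorem of Praeger, Saxl and Yokoyama \cite{PSY}: a primitive distance-transitive group is affine or almost simple, unless the graph is a Hamming graph or the complement of $K_b\square K_b$. This paper considers the same question for strongly regular graphs, with no assumption about the action on non-adjacent pairs.

A graph is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if it has $v$ vertices and valency $k$, and two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. A permutation group is \emph{quasiprimitive} if all of its nontrivial normal subgroups are transitive. We borrow the following term from Morris, Praeger and Spiga \cite{MPS}.

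\begin{defn}
A \emph{ve-srg} is a finite strongly regular graph that is both vertex-transitive and edge-transitive.
\end{defn}

It is shown in \cite{MPS} that successive normal quotients take a connected ve-srg either to a complete graph, or to a ve-srg on which every vertex- and edge-transitive group is quasiprimitive. Praeger \cite{P93,P97} divides the quasiprimitive groups into eight families, and the main result of \cite{MPS} excludes one of them, the holomorphic simple groups. We know of no later work that excludes another. For a quasiprimitive, edge-transitive group $G$ of automorphisms of a connected ve-srg $\Gamma$, we prove (see Corollary~\ref{main}) that
\begin{enumerate}
\item $G$ is an affine, almost simple or product action group, and each of these three families occurs;
\item if $G$ is a product action group, its socle has at most $14$ simple direct factors; and
\item if $G$ is a primitive product action group then, with finitely many exceptions, $\Gamma$ is $K_b\square K_b$ or its complement.
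\end{enumerate}

In Section 2 we show that a primitive ve-srg on which $G$ has an invariant space of functions of small dimension must itself be small. This rests on the bounds of Neumaier \cite{Neu}, and does not need the Classification.

In Section 3 we exclude the simple diagonal, compound diagonal, compound holomorphic and twisted wreath groups. The holomorphic simple groups are covered by the same argument.

In Section 4 we study product action groups. Related results on association schemes apply when the action on a coordinate is known in advance: see \cite{EM} for powers of trivial and Johnson schemes, and \cite{HJM} for the symmetrised square of a scheme of rank 3. Here that action is arbitrary.

Exceptions to (3) do exist (Remark~\ref{Mathon}), and we do not list them. For imprimitive product action groups we prove only (2).

\section{Invariant subspaces of small dimension}

\noindent\textbf{Graph Notation:}\quad
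We write $V$ for the vertex set of $\Gamma$, $A$ for its adjacency matrix, and $J$ for an all-ones matrix. For a real matrix $M$ we put $\|M\|^2=\tr(MM^{\top})$.

A strongly regular graph is \emph{primitive} if both it and its complement are connected. The following facts about such graphs are standard \cite{BVM}. We have $0<\mu<k$. The eigenvalues of $A$ on the functions of sum zero are $r$ and $-m$, where $0<r<k$ and $1<m<k$, and
\begin{equation}\label{srg}
\begin{gathered}
A^2=(r-m)A+rmI+\mu J,\qquad rm=k-\mu,\qquad r-m=\lambda-\mu,\\
\mu v=(k-r)(k+m),\qquad \mu(v-k-1)=k(k-\lambda-1).
\end{gathered}
\end{equation}
In particular $rm<k$. The complement is strongly regular, with $m-1$ and $r+1$ in place of $r$ and $m$. Finally, $r$ and $m$ are integers unless $\Gamma$ is a \emph{conference graph}, for which $k=(v-1)/2$ and $m=r+1=(\sqrt v+1)/2$.

\medskip
We start from a theorem of Neumaier, which incorporates results of Bruck and Bose; see \cite[Theorems 3.1 and 4.7]{Neu} and \cite[Theorem 8.6.3]{BVM}.

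\begin{thm}\label{Neumaier}
Let $\Gamma$ be a primitive strongly regular graph with $m$ an integer. Then $\mu\le m^3(2m-3)$. If $r+1>\frac12m(m-1)(\mu+1)$, then $\Gamma$ is a Latin square graph $LS_m(a)$ or the block graph of a $2$-$(a,m,1)$ design, for some $a$.
\end{thm}

It is known that $v$ is bounded in terms of $1+k/m$; see \cite[Theorem 3.7]{ADV}, which extends a result of Haemers. We need explicit estimates.

\begin{lem}\label{bounds}
Let $\Gamma$ be a primitive strongly regular graph.
\begin{enumerate}
\item If $v\ge m^{10}/2$, then $\Gamma$ lies in one of the two families of Theorem~\ref{Neumaier}, and has a clique with at least $\sqrt v$ vertices.
\item We have $v<4(1+k/m)^4$.
\end{enumerate}
\end{lem}

\begin{proof}
A conference graph has $m>3/2$, $v<4m^2<m^{10}/2$ and $1+k/m=\sqrt v$. So we may assume that $r$ and $m$ are integers.

(1) If $\Gamma$ is in neither family, then $k+m=\mu+(r+1)m<\frac12m^3(\mu+1)$, and hence
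$$v<\frac{(k+m)^2}{\mu}<\frac{m^6(\mu+3)}{4}<\frac{m^{10}}2 .$$
The graph $LS_m(a)$ has $a^2$ vertices and cliques of size $a$. In a block graph, the $\rho=(a-1)/(m-1)$ blocks on a point form a clique, and $v=a\rho/m\le\rho^2$.

(2) Let $\bar k=v-k-1$ and $\bar\mu=\bar k-(r+1)(m-1)>0$ be the parameters of the complement. Since $k-\lambda-1=(r+1)(m-1)$, the last equation in \eqref{srg} reads $\mu\bar k=k(\bar k-\bar\mu)$, so $k\bar\mu=\bar k rm$. Put $h=k/m$, so that $r<h$. Theorem~\ref{Neumaier} for the complement gives $\bar\mu<2r(r+1)^3$. Thus $\bar k=h\bar\mu/r<2h(r+1)^3<2(h+1)^4$. Also $m-1<\bar k/(r+1)<2h(h+1)^2$, so
$$k+1=hm+1<2h^2(h+1)^2+h+1<2(h+1)^4.$$
Adding the two estimates gives the result.
\end{proof}

The following assumptions will be used throughout the paper.

\begin{hyp}\label{hyps}
Let $\Gamma$ be a primitive strongly regular graph, with the notation above, and let $G\le\Aut(\Gamma)$ be vertex- and edge-transitive.
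\end{hyp}

Let $W$ be a nonzero $G$-invariant subspace of $\R^V$ consisting of functions of sum zero. For $x\in V$, project the characteristic function of $x$ orthogonally onto $W$. These projections have sum zero and a common nonzero length; rescale them to unit vectors $u_x$. By edge-transitivity, $\langle u_x,u_z\rangle$ has the same value $c$ for all edges $\{x,z\}$. We call $c$ the \emph{cosine} of $W$. In part (3) below, the device of squaring the inner products is taken from Lov\'asz \cite{Lov}.

\begin{lem}\label{cosine}
Under Hypotheses~\ref{hyps}, let $W$ be as above, with cosine $c$ and dimension at most $D$. Then
\begin{enumerate}
\item $-m\le kc\le r$;
\item every clique of $\Gamma$ has at most $D+1$ vertices; and
\item $kc^2+m\ge (k+m)/D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each coordinate of $u_x$, regarded as a function of $x$, has sum zero. Hence $vkc=\sum_{x,z}A_{xz}\langle u_x,u_z\rangle$ lies between $-mv$ and $rv$.

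(2) By (1) we have $c<1$. The Gram matrix $(1-c)I+cJ$ of a clique therefore has nullity at most $1$, while its rank is at most $D$.

(3) The matrix $Q$ with entries $\langle u_x,u_z\rangle^2$ is the Gram matrix of the vectors $u_x\otimes u_x$, so it is positive semidefinite. The matrix $M=\sum_xu_xu_x^{\top}$ has trace $v$ and rank at most $D$, so $\tr(JQ)=\|M\|^2\ge v^2/D$. Since $A+mI-\frac{k+m}{v}J$ is also positive semidefinite, its product with $Q$ has nonnegative trace. This gives $vkc^2+mv\ge (k+m)v/D$.
\end{proof}

\begin{thm}\label{dimension}
Under Hypotheses~\ref{hyps}, suppose that some nonzero $G$-invariant space of functions of sum zero has dimension at most $D$, where $D\ge4$. Then $v<16D^5$.
\end{thm}

\begin{proof}
If $1+k/m\le 2D$, then $v<64D^4\le16D^5$ by Lemma~\ref{bounds}(2). Otherwise $m<(k+m)/(2D)$, and Lemma~\ref{cosine}(3) yields
$$kc^2>(k+m)/(2D)>m.$$
If $c\le0$, Lemma~\ref{cosine}(1) would give $kc^2\le m^2/k<m$. Hence $c>1/\sqrt{2D}$, and $m<k/r\le1/c<\sqrt{2D}$. By Lemmas~\ref{bounds}(1) and~\ref{cosine}(2), either $v<m^{10}/2<16D^5$, or $v\le(D+1)^2<16D^5$.
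\end{proof}

\begin{cor}\label{partitions}
Under Hypotheses~\ref{hyps}, suppose that $G$ permutes a nonempty set of at most $L$ partitions of $V$, each having $b\ge5$ parts. Then $v<16L^5(b-1)^5$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{dimension} to the span of those functions of sum zero that are constant on the parts of one of the partitions.
\end{proof}

We also need a counting argument from the proof of \cite[Lemma 5.4]{MPS}, which we repeat in the form required here.

\begin{lem}\label{gcd}
Under Hypotheses~\ref{hyps}, let $y=\gcd(k,v-1)$ and $x\in V$. Then $y>1$, $v\le(y+1)k$, and $k$ divides $2|G_x|$.
\end{lem}

\begin{proof}
We have $y=\gcd(k,v-k-1)$, so $k/y$ divides $\mu$ by the last equation in \eqref{srg}. As $0<\mu<k$, it follows that $y>1$ and $\mu\ge k/y$. The same equation now gives $v-k-1\le y(k-1)$. Finally, the number $vk/2$ of edges divides $|G|=v|G_x|$.
\end{proof}

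\section{Holomorphic, diagonal and twisted wreath groups}

Let $G$ be a quasiprimitive group on $V$ that is neither affine nor almost simple. Its socle $N$ is a direct product of at least two copies of a nonabelian simple group $T$. From now on we write $t=|T|$ and $\omega=|\Out T|$. By \cite{P93,P97}, one of the following holds.

\begin{itemize}
\item[(D)] For some $\ell\ge2$ and $n\ge1$, we have $N=T^{\ell n}$ and $V=\Omega^n$, where $\Omega$ is the set of left cosets of the diagonal subgroup of $T^\ell$. Moreover $G\le (T^\ell.(\Out T\times S_\ell))\wr S_n$ in product action. This covers the simple and compound diagonal groups and, with $\ell=2$, the holomorphic simple and compound holomorphic groups.
\item[(TW)] The socle $N=T^n$ is regular, and is the only minimal normal subgroup of $G$. Thus $G/N$ embeds in $\Out N=\Out T\wr S_n$. These are the twisted wreath groups.
\item[(PA)] The socle $N=T^n$ is not regular, and is the only minimal normal subgroup of $G$. Some $G$-invariant partition of $V$ can be identified with $\Delta^n$, so that $G$ acts on it as a subgroup of $H\wr S_n$ in product action. Here $H$ is an almost simple group on $\Delta$ with transitive socle $T$. These are the product action groups.
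\end{itemize}

\begin{lem}\label{primitive}
Let $\Gamma$ be a connected ve-srg, and let $G\le\Aut(\Gamma)$ be edge-transitive and quasiprimitive of type (D), (TW) or (PA). Then Hypotheses~\ref{hyps} hold.
\end{lem}

\begin{proof}
Otherwise $\Gamma$ is complete multipartite, possibly with parts of size $1$. By quasiprimitivity $G$ is faithful on the set of parts, and by edge-transitivity it is $2$-homogeneous on this set. So its socle is abelian or simple \cite[Theorems 4.1B and 9.4B]{DM}, a contradiction.
\end{proof}

We first bound the number of simple factors.

\begin{lem}\label{ten}
Under Hypotheses~\ref{hyps}, let $G$ be of type (D) or (TW). Write $v=t^d$, so that $d=(\ell-1)n$ or $d=n$ respectively. Then $d\le10$. In type (D) with $\ell=2$, we also have $t^{n-5}<16n^5$.
\end{lem}

\begin{proof}
In type (D), the element $x_ix_j^{-1}$, for $i<j$, depends only on the coset of $(x_1,\dots,x_\ell)$ in $\Omega$. Applying these maps in each coordinate of $\Omega^n$ and taking fibres, we obtain $L=n\binom{\ell}{2}$ partitions of $V$. In type (TW), take the $L=n$ partitions into orbits of the normal subgroups $T^{n-1}$ of $N$. In both types the partitions have $t$ parts and are permuted by $G$, so $t^{d-5}<16L^5$ by Corollary~\ref{partitions}.

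Now $t\ge60$ and $L\le d(d+1)/2$. The resulting inequality fails for $d=11$, since $60^6>16\cdot66^5$. It then fails for all larger $d$, since $((d+2)/d)^5<60$.
\end{proof}

When $\ell=2$ the graph is a Cayley graph whose connection set is closed under conjugation, so characters can be used.

\begin{thm}\label{two}
Under Hypotheses~\ref{hyps}, the group $G$ is not of type (D) with $\ell=2$.
\end{thm}

\begin{proof}
Suppose that it is. We identify $\Omega$ with $T$, so that $T^2.(\Out T\times S_2)$ is generated by the left and right multiplications, the automorphisms and inversion. Then $\Gamma$ is a Cayley graph on $T^n$ whose connection set $S$ is a union of conjugacy classes. For $x,z\in T^n$, the order of $x^{-1}z$ is a $G$-invariant of the unordered pair $\{x,z\}$. Hence all elements of $S$ have the same order. Let $p$ be a prime dividing it.

\Case{1}{The group $T$ is neither alternating nor one of the $26$ sporadic groups.}
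By results of Michler and Willems (see \cite[Corollary 2]{GO}), $T$ has an irreducible character $\chi$ of $p$-defect zero. Such a character vanishes on all elements of order divisible by $p$ \cite[Theorem 8.17]{Isa}. Therefore the irreducible character $\chi\times\dots\times\chi$ of $T^n$ vanishes on $S$. The central element $\sum_{s\in S}s$ of the group algebra acts as zero in the corresponding representation. So $0$ is an eigenvalue of $A$, which is false.

\Case{2}{The group $T$ is alternating or sporadic.}
Here $\omega\mid4$ and $30\mid t$. By Lemma~\ref{gcd}, $y$ divides $2(2t\omega)^nn!$ and $t^n-1$, and $y>1$. Since $n\le10$, this forces $y=7$ and $n\ge7$. The inequality $t^{n-5}<16n^5$ now gives $n\in\{7,8\}$ and $t<520$, so $t$ is $60$ or $360$. These numbers have multiplicative orders $3$ and $6$ modulo $7$. Hence $7\nmid t^n-1$, a contradiction.
\end{proof}

In the remaining cases the vertex stabiliser will turn out to be too small. To show this we need an estimate for $\omega$.

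\begin{lem}\label{out}
For every nonabelian simple group $T$, either $t>100\omega^2$, or else $6\mid t$, $\omega\mid12$ and $t\ge30\omega$.
\end{lem}

\begin{proof}
We have $\omega\le\log_2t$ by \cite{Kohl}, so the first alternative holds when $t\ge25000$. The simple groups of smaller order are $\PSL(2,q)$ with $4\le q\le31$, $A_7$, $A_8$, $\PSL(3,3)$, $\PSL(3,4)$, ${\rm PSU}(3,3)$ and $M_{11}$. These satisfy the second alternative \cite{Atlas}.
\end{proof}

\begin{thm}\label{three}
Under Hypotheses~\ref{hyps}, the group $G$ is not of type (TW), nor of type (D) with $\ell\ge3$.
\end{thm}

\begin{proof}
Suppose that it is. In type (TW) put $j=n$ and $F=n!$, and in type (D) put $j=(\ell-2)n$ and $F=(\ell!)^nn!$. Then $j\ge n$, $v=t^j|N_x|$, and $|G_x|$ divides $|N_x|\omega^nF$. The number $y$ of Lemma~\ref{gcd} is coprime to $t$, so it is odd, is at least $3$, and divides $\omega^nF$. That lemma gives
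\begin{equation}\label{small}
t^j\le2(y+1)\omega^nF\le\tfrac83\,y\,\omega^nF .
\end{equation}

Let $\phi(a)$ be $a$ times its largest odd divisor, and let $\psi(a)$ be $a$ times its largest divisor coprime to $6$. Both functions are completely multiplicative. We claim that
\begin{equation}\label{numerical}
\tfrac83\phi(F)<100^j\qquad\text{and}\qquad\tfrac83\psi(F)<30^j .
\end{equation}
In type (TW) we have $n\le10$ by Lemma~\ref{ten}, and then $\frac83(n!)^2<30^n$. In type (D) that lemma gives $\ell\le11$ and $n\le5$. From the values
$$\begin{array}{c|cccccccccc}
a&2&3&4&5&6&7&8&9&10&11\\ \hline
\phi(a)&2&9&4&25&18&49&8&81&50&121\\
\psi(a)&2&3&4&25&6&49&8&9&50&121
\end{array}$$
we obtain, in this range,
\begin{align*}
\phi(\ell!)&\le18\cdot100^{\ell-3},&\tfrac83\phi(n!)&<(100/18)^n,\\
\psi(\ell!)&\le6\cdot30^{\ell-3},&\tfrac83\psi(n!)&<5^n.
\end{align*}
These imply \eqref{numerical}.

As $y$ is odd, $yF\le\omega^n\phi(F)$. So \eqref{small} and \eqref{numerical} give $t<100\omega^2$, and the second alternative of Lemma~\ref{out} holds. But then $y$ is coprime to $6\omega$, so $yF\le\psi(F)$. Now the same inequalities give $t<30\omega$, a contradiction.
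\end{proof}

\section{Product action groups}

Groups of type (PA) do occur: for $b\ge5$, the group $S_b\wr S_2$ is edge-transitive on $K_b\square K_b$ and on its complement. In this section we write $b=|\Delta|$, noting that $b\ge5$.

\begin{prop}\label{fourteen}
Under Hypotheses~\ref{hyps}, if $G$ is of type (PA) then $n\le14$.
\end{prop}

\begin{proof}
The coordinates of $\Delta^n$ give $n$ partitions of $V$, so $b^n\le v<16n^5(b-1)^5$ by Corollary~\ref{partitions}. If $n\ge15$, then $b^n/(b-1)^5$ increases with $b$, and so $5^n<16\cdot4^5n^5$. This is false for all $n\ge15$.
\end{proof}

\begin{rem}\label{Mathon}
The group $T=\PSL(2,8)$ is primitive on $28$ points, with three self-paired orbitals of valency $9$. These are permuted cyclically by a field automorphism $\varphi$. If $A_1,A_2,A_3$ are their adjacency matrices, then $\sum A_i\otimes A_i$ defines Mathon's strongly regular graph with parameters $(784,243,82,72)$; see \cite{BvL}. The group generated by $T\wr S_2$ and $(\varphi,\varphi)$ is primitive of type (PA) and is edge-transitive on this graph.
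\end{rem}

We will show that only finitely many further examples have $G$ primitive. For primitive $G$ we have $V=\Delta^n$. We may take $H$ to be the group induced on the first coordinate by its stabiliser in $G$, and $H$ is then primitive \cite{Kov}. Also $G$ is transitive on the coordinates. We argue by contradiction from the following assumptions.

\begin{hyp}\label{PA}
Let $(\Gamma,G)$ run through an infinite sequence of pairs satisfying Hypotheses~\ref{hyps}, with $v\to\infty$. Suppose that $G$ is primitive of type (PA), with $H$ chosen as above, and that $\Gamma$ is isomorphic to neither $K_b\square K_b$ nor its complement.
\end{hyp}

Assertions made under these hypotheses refer to all but finitely many terms of the sequence, and $o(1)$ denotes a quantity tending to zero along it. Since $n\le14$, we have $b\to\infty$. A nonabelian simple group with a faithful action of degree $b$ satisfies $\omega\le3\log_2b$ \cite[Lemma 7.7]{GMP}, so $\omega=b^{o(1)}$.

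\begin{lem}\label{distance}
Under Hypotheses~\ref{PA}, adjacent vertices differ in every coordinate, and $r\ge2$.
\end{lem}

\begin{proof}
The number $a$ of coordinates in which the ends of an edge agree does not depend on the edge. Let $W$ be spanned by the functions of sum zero that depend on a single coordinate. It has dimension $n(b-1)$ and cosine $c=(ab-n)/(nb-n)$.

Suppose that $a\ge1$. Then $c\ge1/(2n)$, so $m<k/r\le1/c\le28$. Lemmas~\ref{bounds}(1) and~\ref{cosine}(2) give $b^{n/2}\le n(b-1)+1$, whence $n=2$ and $a=1$. Being invariant under $T^2$, the graph $\Gamma$ is now a cartesian product of two graphs on $\Delta$. As $\Gamma$ has diameter $2$, both factors are complete, contrary to hypothesis. Thus $a=0$.

Suppose that $r<2$. A large conference graph has large $r$, so $r=1$, and the complement $\bar\Gamma$ has least eigenvalue $-2$. By Lemma~\ref{bounds}(1), $\bar\Gamma$ is $K_s\square K_s$ or the line graph of $K_s$, for some $s$. The first coordinate partitions $\bar\Gamma$ into $b\le\sqrt v$ cliques of size $b^{n-1}>3$. In the line graph such cliques lie in stars, and at least $s-1>\sqrt v$ stars are needed to cover the edges of $K_s$. So $\bar\Gamma\cong K_s\square K_s$. Then $b^{n-1}\le s=b^{n/2}$, giving $s=b$, again contrary to hypothesis.
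\end{proof}

By an \emph{$H$-graph} we mean a graph on $\Delta$ whose edges form one orbit of $H$ on unordered pairs. For an edge $\{x,z\}$ of $\Gamma$, let $X_i$ be the $H$-graph containing $\{x_i,z_i\}$. The multiset $\{X_1,\dots,X_n\}$ is the same for every edge. For a member $X$ of this multiset, let $n_X$ be its multiplicity and $\kappa_X$ its valency. The arcs of $X$ form at most $2\omega$ orbits of $T$, all of the same size.

Let $B$ be the $b\times b$ matrix whose $(\alpha,\beta)$-entry counts the neighbours with first coordinate $\beta$ of a vertex with first coordinate $\alpha$. This is well defined, because the fibres of the first coordinate are the orbits of $1\times T^{n-1}$. The matrix $B$ is symmetric and $H$-invariant, has zero diagonal, and represents $A$ on the functions of the first coordinate.

\begin{lem}\label{quotient}
Under Hypotheses~\ref{PA}, we have $r<b$ and $b^{n-o(1)}\le k<mb$. Moreover, summing over the distinct graphs $X$ among $X_1,\dots,X_n$,
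\begin{equation}\label{variance}
\sum_X\Bigl(\frac{n_X}{n}\Bigr)^2\frac{b}{\kappa_X}<1+\frac{m+b}{k},
\end{equation}
and each of these graphs has $\kappa_X>b/(3n^2)$.
\end{lem}

\begin{proof}
We have $0=\tr B\ge k-(b-1)m$, so $r<k/m<b$.

Since $G$ is transitive on the coordinates, a proportion $n_X/n$ of the edges of $\Gamma$ project to edges of $X$ in the first coordinate. Hence $B$ has the entry $kn_X/(n\kappa_X)$ on each arc of $X$. By \eqref{srg}, $B^2=(r-m)B+rmI+\mu b^{n-1}J$. Taking a diagonal entry and multiplying by $b/k^2$ shows that the left side of \eqref{variance} equals $brm/k^2+(1-r/k)(1+m/k)$. As $rm<k$, this proves \eqref{variance}.

Since $b^2\le v\le k^2+1$, we have $b\le k$, so the right side of \eqref{variance} is less than $3$. This gives the bound on $\kappa_X$. Finally, for an edge $\{x,z\}$, the orbit of $z$ under $N_x$ has size at least $\prod_i\kappa_{X_i}/(2\omega)\ge b^{n-o(1)}$.
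\end{proof}

The next step uses the fact that $A$ is a sum of few tensor products.

\begin{lem}\label{tensor}
Under Hypotheses~\ref{PA}, we have $m\le b^{o(1)}r$.
\end{lem}

\begin{proof}
Let $P=I-J/b$, acting on $\R^\Delta$. Applying $P$ in any one coordinate commutes with $A$, since applying $J/b$ amounts to averaging over a simple factor of $N$. Put $Z=(rI-A)P^{\otimes n}$. This symmetric matrix has all its eigenvalues in $\{0,r+m\}$. By Lemma~\ref{distance}, $k\le(b-1)^n$, and $P^{\otimes n}$ has the entry $(-1/b)^n$ on every arc of $\Gamma$. Hence $\tr Z=r(b-1)^n-(-1)^nk$, and
\begin{equation}\label{lower}
\|Z\|^2=(r+m)\tr Z\ge m(r-1)(b-1)^n .
\end{equation}

Regard $\R^V$ as $\R^\Delta\otimes\R^{\Delta^{n-1}}$, and let $U$ and $Y$ be any real matrices acting on the two factors. If $\Pi$ is $P\otimes I$ or $I\otimes P^{\otimes(n-1)}$, then $\Pi-P^{\otimes n}$ projects onto an $A$-invariant space of functions of sum zero. So $(rI-A)\Pi-Z$ is positive semidefinite. By Lemma~\ref{distance}, the product of $A$ with any matrix of the form $M\otimes I$ or $I\otimes M$ has trace zero. It follows that
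\begin{align*}
\tr\bigl(Z(UU^{\top}\otimes I)\bigr)&\le rb^{n-1}\tr(PUU^{\top})\le rb^{n-1}\|U\|^2,\\
\tr\bigl(Z(I\otimes Y^{\top}Y)\bigr)&\le rb\tr(P^{\otimes(n-1)}Y^{\top}Y)\le rb\,\|Y\|^2 .
\end{align*}
The Cauchy--Schwarz inequality for the positive semidefinite form $(M_1,M_2)\mapsto\tr(ZM_1M_2^{\top})$ now gives
\begin{equation}\label{CS}
\bigl(\tr (Z(U\otimes Y))\bigr)^2\le r^2b^n\|U\|^2\|Y\|^2 .
\end{equation}

As $A$ is invariant under the first factor of $N$, we can write $A=\sum A_i\otimes C_i$, where the $A_i$ are the matrices of the $T$-orbits on the arcs of $X_1,\dots,X_n$. There are at most $2n\omega$ of these. Therefore $Z=\sum U_i\otimes Y_i$ with at most $2n\omega+1$ terms, and we may choose the $U_i$ orthonormal for the trace inner product. Then $\tr(Z(U_i\otimes Y_i))=\|Y_i\|^2$, so $\|Y_i\|^2\le r^2b^n$ by \eqref{CS}. Thus
$$\|Z\|^2=\sum\|Y_i\|^2\le(2n\omega+1)r^2b^n.$$
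Since $r-1\ge r/2$, comparison with \eqref{lower} completes the proof.
\end{proof}

\begin{lem}\label{twographs}
Under Hypotheses~\ref{PA}, we have $n=2$, and $X_1$ and $X_2$ are complementary graphs. Their valencies differ by at most $b^{1/2+o(1)}$.
\end{lem}

\begin{proof}
Lemmas~\ref{quotient} and~\ref{tensor} give $m\le b^{1+o(1)}$ and $b^{n-o(1)}\le k\le b^{2+o(1)}$. So $n=2$, and the right side of \eqref{variance} is at most $1+b^{-1+o(1)}$. By the Cauchy--Schwarz inequality, the left side is at least $b/\sum_X\kappa_X$. Hence the complement $X'$ of $X_1\cup X_2$ has valency at most $b^{o(1)}$.

If $X'$ has an edge, then it is connected, because $H$ is primitive. Some edge of some $X_i$ then joins points at distance $2$ in $X'$, and so every edge of that $X_i$ does. This gives $\kappa_{X_i}\le b^{o(1)}$, contradicting Lemma~\ref{quotient}. So $X_1\cup X_2$ is complete.

If $X_1=X_2$, then $H$ is $2$-homogeneous of even order, and hence $2$-transitive. An almost simple $2$-transitive group has $2$-transitive socle, except for $\PGamL(2,8)$ of degree $28$ \cite[Section 7.7]{DM}. So $T$ is $2$-transitive and $\Gamma$ is the complement of $K_b\square K_b$, contrary to hypothesis.

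Thus $X_1$ and $X_2$ are complementary. If their valencies differ by $\sigma$, the left side of \eqref{variance} is $b(b-1)/((b-1)^2-\sigma^2)\ge1+\sigma^2/b^2$. This gives the last assertion.
\end{proof}

\begin{thm}\label{rook}
No sequence satisfies Hypotheses~\ref{PA}.
\end{thm}

\begin{proof}
Suppose that one does. By Lemma~\ref{twographs}, the primitive group $H$ is transitive on the edges and on the non-edges of $X_1$. So $X_1$ is a primitive strongly regular graph. Identify $X_1$ and $X_2$ with their adjacency matrices, and label them so that their valencies satisfy $\kappa_1\ge\kappa_2$.

Let $W_0,W_1,W_2$ be the eigenspaces of $X_1$, where $W_0$ consists of the constants. Let $f_i=\dim W_i$, and let $P_i$ be the orthogonal projection onto $W_i$. The matrix $\Sigma=X_1-X_2$ acts on $W_i$ as a scalar $\sigma_i$. Here $\sigma_0=\kappa_1-\kappa_2\ge0$, and we may assume that $\sigma_1>0>\sigma_2$. We have $\tr\Sigma=0$, and $(\Sigma-\sigma_1I)(\Sigma-\sigma_2I)=qJ$ for some $q$. Comparing diagonal entries and row sums, we obtain
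\begin{equation}\label{seidel}
\begin{gathered}
\sigma_0+f_1\sigma_1+f_2\sigma_2=0,\\
q=b-1+\sigma_1\sigma_2,\qquad qb=(\sigma_0-\sigma_1)(\sigma_0-\sigma_2).
\end{gathered}
\end{equation}

Put $a_{ij}=\tr(A(P_i\otimes P_j))/(f_if_j)$, so that $-m\le a_{ij}\le r$ unless $i=j=0$. Half of the arcs of $\Gamma$ lie in the support of $X_1\otimes X_2$, and half in that of $X_2\otimes X_1$. The entries of $P_i\otimes P_j$ are constant on each of these supports. So, writing $\gamma=k/(4\kappa_1\kappa_2)$, we may compute $a_{ij}$ with $A$ replaced by
$$2\gamma(X_1\otimes X_2+X_2\otimes X_1)=\gamma\bigl((J-I)\otimes(J-I)-\Sigma\otimes\Sigma\bigr).$$
For $i,j\in\{1,2\}$ this gives
\begin{equation}\label{means}
a_{i0}=\gamma(1-b-\sigma_0\sigma_i),\qquad a_{ij}=\gamma(1-\sigma_i\sigma_j).
\end{equation}
The matrix $B$ is a linear combination of $X_1$ and $X_2$, so $A$ acts as a scalar on $W_i\otimes W_0$. Hence $a_{10},a_{20}\in\{r,-m\}$. As $a_{10}<0$, we have $a_{10}=-m$.

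\Case{1}{We have $\sigma_0>0$.}
Every symmetric $H$-invariant matrix is a combination of $I$, $X_1$ and $X_2$. Applying this to orthogonal projections shows that $W_1$ and $W_2$ are irreducible real $H$-modules. The complexification of each is irreducible or a sum of two complex conjugate irreducibles. By Clifford's theorem, all complex irreducible $T$-constituents of $W_i$ have the same degree $e_i$. Since $T$ has rank at most $4\omega+1$ on $\Delta$, we have $f_1/e_1+f_2/e_2\le4\omega$.

The $\sigma_i$ are integers, because $X_1$ is not a conference graph. If $e_1=e_2$, then $e_1$ divides $\sigma_0$ by \eqref{seidel}, and so $\sigma_0\ge(b-1)/(4\omega)$. This contradicts Lemma~\ref{twographs}. Hence $e_1\ne e_2$, and no two of $W_0,W_1,W_2$ share a $T$-constituent. Each $W_i\otimes W_j$ is therefore $A$-invariant.

For $i,j\in\{1,2\}$, the $(-m)$-eigenspace of $A$ in $W_i\otimes W_j$ has dimension $p_{ij}f_if_j$, where $p_{ij}=(r-a_{ij})/(r+m)\in[0,1]$. This eigenspace is a $T^2$-module, so its dimension is a multiple of $e_ie_j$. Thus $p_{ij}$ is rational, with denominator at most $16\omega^2$.

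Call a rational quantity \emph{short} if its numerator and denominator are at most $b^{o(1)}$ in absolute value. The $p_{ij}$ are short, and a bounded number of field operations preserves this property. Since $a_{20}\ne a_{10}$, we have $r=a_{20}$ and $r+m=\gamma\sigma_0(\sigma_1-\sigma_2)$. Writing $s_i=\sigma_i/\sigma_0$, we find from \eqref{means} that
$$s_1=p_{11}-p_{12},\qquad s_2=p_{12}-p_{22},\qquad \frac{b}{\sigma_0^2}=s_1s_2-s_2-p_{12}(s_1-s_2).$$
So these three numbers are short, and $s_2<0<s_1\le1$. By \eqref{seidel},
$$q=(1-s_1)(1-s_2)\frac{\sigma_0^2}{b}\ge0\qquad\text{and}\qquad\frac{q+1}{b}=1+s_1s_2\frac{\sigma_0^2}{b}.$$
Thus $q+1$ and $(q+1)/b$ are short and nonzero. Their quotient $b$ is then short, which is absurd.

\Case{2}{We have $\sigma_0=0$.}
Now $b=2\kappa_1+1$ is odd, and \eqref{seidel} gives $q=-1$ and $\sigma_1\sigma_2=-b$. From $a_{ii}\ge-m=\gamma(1-b)$ we get $\sigma_i^2\le b$ for $i=1,2$. Hence $\sigma_1=-\sigma_2=\sqrt b$ and $f_1=f_2=(b-1)/2$. Both $X_1$ and $X_2$ have nontrivial eigenvalues $(-1\pm\sqrt b)/2$. Since $H$ contains an involution, it is arc-transitive on at least one of these graphs, say $X_1$.

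Suppose that $H$ is also arc-transitive on $X_2$. Then its two nontrivial subdegrees are equal. By \cite{BGLPS}, a transitive almost simple group whose nontrivial subdegrees are all equal and greater than $1$ is $2$-transitive, or has degree $21$ or $2^{f-1}(2^f-1)$ with $f\ge3$. None of these is possible, as $H$ has rank $3$ and $b$ is large and odd.

So $H$ has rank $4$, and $X_2=Y+Y^{\top}$ for the matrix $Y$ of an orbital. The centraliser algebra of a group of rank $4$ is commutative, with four common eigenspaces. So exactly one of $W_1,W_2$ splits into two of these over $\mathbb C$. On the other one, and on $W_0$, the matrix $Y$ acts as a real scalar and $Y-Y^{\top}$ vanishes. On the space that splits, the real skew-symmetric matrix $Y-Y^{\top}$ has eigenvalues $\pm\sqrt{-b}$, because $\|Y-Y^{\top}\|^2=b(b-1)/2$. Therefore, for some sign $\varepsilon$, the numbers
$$\frac{-1+\varepsilon\sqrt b}{4}\qquad\text{and}\qquad\frac{-1-\varepsilon\sqrt b}{4}+\frac{\sqrt{-b}}{2}$$
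are eigenvalues of $Y$, and hence algebraic integers. If $b$ is not a square, the first has trace $-1/2$. If $b$ is a square, the second lies in $\mathbb Q(\sqrt{-1})$ and its imaginary part is half an odd integer. Both are impossible.
\end{proof}

Collecting the results of Sections 3 and 4 gives our main result.

\begin{cor}\label{main}
Let $\Gamma$ be a connected ve-srg, and let $G\le\Aut(\Gamma)$ be quasiprimitive on the vertices and transitive on the edges.
\begin{enumerate}
\item The group $G$ is an affine, almost simple or product action group. Each of these three families occurs.
\item If $G$ is a product action group, then its socle has at most $14$ simple direct factors.
\item There is an absolute constant $v_0$ such that, if $G$ is a primitive product action group and $v>v_0$, then $\Gamma$ is isomorphic to $K_b\square K_b$ or to its complement.
\end{enumerate}
\end{cor}

\begin{proof}
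By Lemma~\ref{primitive} and Theorems~\ref{two} and~\ref{three}, types (D) and (TW) do not occur. The Paley graphs, the Petersen graph and $K_5\square K_5$, with their full automorphism groups, realise the three remaining families. Parts (2) and (3) follow from Lemma~\ref{primitive}, Proposition~\ref{fourteen} and Theorem~\ref{rook}.
\end{proof}

\end{document}
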